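\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}
\title{Self-detuning in multimode microwave phonon laser (phaser):\\
theory of the drift direction and of the diverging period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theory is given for the slow drift of a mode cluster observed in a
ruby phonon laser (phaser) under superlow-frequency modulation of
pumping. The drift is described as the phase slip of a parametrically
excited antiphase wave in a hole-burning model with nonreciprocal cross
saturation. For small spectral disturbances the theory is exact at any
modulation waveform, any depth short of extinction and any number $N$ of
modes. The phase advance per modulation period decreases strictly with
the modulation frequency. Hence the drift reverses at a single
fundamental resonance, its period diverges as the inverse detuning
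$1/|\Delta_L|$, and this period is incommensurable with the modulation
period except at countably many frequencies. For a periodically closed
band, the one-cluster wave is always the first to become unstable. At
weak damping and near threshold it is proved to saturate into a stable
drifting state on both sides of the resonance, with period
$2\pi(N+68)/[(N+48)\chi|\Delta_L|]$, where $\chi$ measures the
nonreciprocity. The observed strong narrowing of the spectrum and the
refractory pause are not derived.
\end{abstract}

\maketitle

Stimulated emission of microwave phonons in paramagnetic crystals has
been studied since the 1960s, first in amplifiers \cite{Tucker} and then
in generators \cite{SSC}. The ruby generator (phaser) is an acoustic
counterpart of a multimode class $B$ laser. Besides the relaxation
frequency $\omega_R$ of the total intensity, such lasers have lower
frequencies at which the modes exchange energy in antiphase
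\cite{Antiphase}. Modulation can sustain this exchange in states locked
to the drive \cite{Otsuka}.

Makovetskii \cite{Source} found an unlocked regime in a 23-mode phaser
with the pump modulated at a frequency $\omega_m$ close to
$\omega_L=2\pi\times9.79$~Hz. When the spectrum is strobed once per
period $T_m=2\pi/\omega_m$, a cluster of modes is seen to cross the band
repeatedly, with a self-detuning period $T_{SD}\gg T_m$. The cluster
frequency $\Omega_B$ obeys
\begin{equation}
 \operatorname{sgn}(d\Omega_B/dt)=-\operatorname{sgn}\Delta_L,\qquad
 \Delta_L\equiv\omega_m-\omega_L .
 \label{law}
\end{equation}
The period $T_{SD}$ is incommensurable with $T_m$ and grows sharply as
$\Delta_L\to0$. Later reports give values up to three hours
\cite{TP2004}. The existing interpretation consists of an analogy with
antiphase states and a two-mode estimate of $\omega_L$
\cite{TP2004,Overview}. To my knowledge, neither Eq.~(\ref{law}) nor the
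dependence of $T_{SD}$ on $\Delta_L$ has been derived.

In this study both are derived from balance equations, and the drifting
state is shown to be stable. Several ingredients are known. Modulation
couples counterpropagating waves parametrically \cite{Riecke}. Two
unequally damped parametric waves share the detuning unequally
\cite{OPO}. Self-induced phase gratings drive the sweeping of fiber
lasers \cite{Lobach}. The closest work is that of Zhang, Guo and Yin
\cite{Zhang} on a parametrically driven ring of levitated particles,
where nonreciprocal coupling rotates the pattern and the rotation
reverses with the coupling asymmetry. The results proved here concern
reversal with \textit{detuning} at fixed asymmetry: an exact law at
arbitrary modulation, and its nonlinear form for the phaser.

The starting point is the Tang--Statz--deMars model \cite{TSD} for $N$
modes of equal gain, at weak saturation:
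\begin{equation}
\begin{split}
 \dot I_n&=\kappa I_n\Big(D-1-\sum_k K_{nk}G_k\Big),\\
 \dot G_n&=-\Gamma G_n+\Gamma I_n/2 .
\end{split}
 \label{tsd}
\end{equation}
Here $I_n$ is the intensity of mode $n$, $G_n$ is the depth of the
inversion grating that it burns, $D$ is the mean inversion, $\kappa$ is
the phonon loss rate and $\Gamma$ is the spin relaxation rate. For
$\omega_m\ll\omega_R$ the total intensity follows the pump, so that
$J_\Sigma=\bar J f(s)$ with $s=\omega_mt$. The function $f$ is
continuous, positive and $2\pi$-periodic, with mean 1. It need not be
sinusoidal, since the pump transitions saturate.

Let $\langle\cdot\rangle$ denote the average over modes, and put
$x_n=\ln I_n$ and $p_n=e^{x_n}/\langle e^x\rangle$. The shape of the
spectrum depends on $x$ only modulo the vector $\bm1=(1,\dots,1)$.
Modulo this vector $D$ drops out, and eliminating $G$ gives
\begin{equation}
 \ddot x+\Gamma\dot x+\omega_0^2f(\omega_mt)\,Kp(x)=0,
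 \label{model}
\end{equation}
where $\omega_0^2=\kappa\Gamma\bar J/2N=\omega_R^2/2N$. The two
statements below are theorems about Eq.~(\ref{model}).

In the usual model $K$ is the unit matrix. Reflection of the band is then
a symmetry, so every upward drift has an equally stable downward twin at
the same $\omega_m$. This remains true for any symmetric gain line. Thus
the usual model cannot give Eq.~(\ref{law}).

A dispersive grating and a lossy mirror together remove the symmetry. Let
$\zeta\in[0,1]$ be the coordinate along the rod, and let the mirror at
$\zeta=1$ have intensity reflectivity $R$. The strain modes are
$\Psi_n=\sin[(\pi n+i\eta)\zeta]$ with $\eta=\frac14\ln(1/R)\ll1$ and
$n\gg1$. Mode $k$ burns the grating $\delta D=2G_k\cos2\pi k\zeta$. This
changes the susceptibility in proportion to $(1+i\beta)\delta D$, where
$\beta$ is the ratio of dispersion to gain. To first order, the gain of
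mode $n$ changes by
\[
 \operatorname{Re}\frac{(1+i\beta)\int\delta D\,\Psi_n^2\,d\zeta}
 {\int\Psi_n^2\,d\zeta}.
\]
Now $2\Psi_n^2\approx1-\cos2\pi n\zeta+2i\eta\zeta\sin2\pi n\zeta$, and
$\int_0^1\zeta\sin(2\pi j\zeta)\,d\zeta=-1/2\pi j$ for integer $j\ne0$.
Dropping terms of order $1/n$, we obtain $K=1+A$ with
\begin{equation}
 A_{nk}=\frac{\alpha}{\pi(k-n)},\quad A_{nn}=0,\quad \alpha=\beta\eta .
 \label{kernel}
\end{equation}
For $\alpha>0$ each mode assists the higher modes and suppresses the
lower ones.

When explicit waves are needed, we close the band periodically. This is
an idealization that neglects the band edges. The index $n$ is taken
modulo $N$, and Eq.~(\ref{kernel}) is replaced by its periodic sum
\begin{equation}
 A_{nk}=\frac{\alpha}{N}\cot\frac{\pi(k-n)}{N},\qquad \alpha>0 .
 \label{ring}
\end{equation}
The waves $e_l(n)=e^{-2\pi iln/N}$ with $0<l<N$ then satisfy
\begin{equation}
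 Ae_l=-i\alpha(1-2l/N)\,e_l ,
 \label{waves}
\end{equation}
because $\sum_{j=1}^{N-1}\cot(\pi j/N)\sin(2\pi lj/N)=N-2l$. For $l<N/2$
the wave $e_l$ has $l$ crests, that is, $l$ mode clusters.

Consider first an arbitrary real $K$ that admits a positive spectrum
$p^*$ with $Kp^*\propto\bm1$. This spectrum solves Eq.~(\ref{model}) at
every modulation. Small disturbances of $x$ are governed by the matrix
$M=K\operatorname{diag}(p^*)$, acting modulo $\bm1$. For an eigenvector
$v$ with eigenvalue $\lambda$, the disturbance $\operatorname{Re}[z(t)v]$
obeys
\begin{equation}
 \ddot z+\Gamma\dot z+\lambda\omega_0^2f(\omega_mt)z=0 .
 \label{hill}
\end{equation}
On the closed band $p^*=\bm1$ and $\lambda=1-i\alpha(1-2l/N)$.

Nonreal eigenvalues also occur on open bands. For example, let
$A_{n,n\pm1}=\pm\alpha/2$ be the only nonzero elements. Then
$M=1+A-\operatorname{diag}(A\bm1)+O(\alpha^2)$. Passing to differences of
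neighboring components gives
$\lambda=1+i\alpha\cos(\pi l/N)+O(\alpha^2)$ for $0<l<N$. Nonreal
eigenvalues come in conjugate pairs, and we take the one with
$\operatorname{Im}\lambda<0$.

\textbf{Statement 1.} \textit{The following holds for every $\Gamma>0$
and every waveform $f$.}

\textit{(a) If $K$ is symmetric, every growing Floquet solution of
Eq.~(\ref{hill}) has a real multiplier, so its strobed pattern does not
drift.}

\textit{(b) If $\operatorname{Im}\lambda<0$, the two multipliers have
different moduli. The dominant Floquet solution never vanishes, and its
phase increases monotonically in time. Its phase advance $\Phi$ per
period is a smooth function of $\omega_m$ with $d\Phi/d\omega_m<0$, and
$\Phi$ takes every value in $(0,\infty)$.}

\textit{(c) On the closed band, the one-cluster wave has a strictly
larger growth rate than any wave with more clusters, at every
$\omega_m$.}

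\textit{Proof.} For symmetric $K$, the matrix $M$ is similar to a
symmetric one, so $\lambda$ is real. The product of the multipliers is
$e^{-\Gamma T_m}<1$, so a nonreal conjugate pair cannot grow. This proves
(a).

For (b) we use the complex Floquet exponent, in the manner of Johnson and
Moser \cite{JM}. The substitution $z=e^{-\Gamma t/2}Y(s)$ gives
\[
 Y''+QY=0,\qquad Q=\frac{\lambda\omega_0^2f(s)-\Gamma^2/4}{\omega_m^2},
\]
with $\operatorname{Im}Q<0$. The function
$W=\operatorname{Im}(\bar YY')$ is strictly increasing, because
$W'=|\operatorname{Im}Q|\,|Y|^2$. For a Floquet solution with multiplier
$r$ we therefore have
\[
 (|r|^2-1)W(s)=W(s+2\pi)-W(s)>0 .
\]
So $|r|\ne1$. The two multipliers of $Y$ have product 1, and hence there
are a growing solution $Y_+$ with $W>0$ and a decaying solution $Y_-$
with $W<0$. Neither can vanish. The functions $U_\pm=Y_\pm'/Y_\pm$ are
periodic and satisfy
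\[
 U_\pm'+U_\pm^2+Q=0,\qquad \pm\operatorname{Im}U_\pm>0 .
\]
Put $\Lambda=\oint U_+\,ds$, where $\oint$ is the integral over one
period. Then $\Phi=\operatorname{Im}\Lambda>0$. The multipliers are
simple, so all these quantities depend smoothly on the parameters.

Let $g=1/(U_+-U_-)$. Then $\operatorname{Im}g<0$ and $g'=(U_++U_-)g$. If
$\partial$ denotes the derivative with respect to any parameter, the
Riccati equation gives
\[
 (g\,\partial U_+)'=-\partial U_+-g\,\partial Q,\quad
 (gU_+)'=g(U_+U_--Q).
\]
Integrating over a period, we find
\begin{equation}
 \partial\Lambda=-\oint g\,\partial Q\,ds,\qquad
 \oint gQ\,ds=\oint gU_+U_-\,ds .
 \label{var}
\end{equation}
Since $\omega_m\,\partial Q/\partial\omega_m=-2Q$, it follows that
\begin{equation}
 \omega_m\frac{d\Phi}{d\omega_m}
 =-2\operatorname{Im}\oint\frac{ds}{U_+^{-1}-U_-^{-1}}<0 .
 \label{slope}
\end{equation}
The inequality holds because the denominator lies in the lower
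half-plane.

As $\omega_m\to\infty$, $Q$ tends to zero. The monodromy matrix tends to
a Jordan block whose only eigendirection is the constant solution. Thus
$Y_+/Y_+(0)\to1$ uniformly over a period, and $\Phi\to0$.

For small $\omega_m$ put $\ell=\omega_m/\omega_0$. We have
$|Q|\le c_1/\ell^2$ and $|\operatorname{Im}Q|\ge c_2/\ell^2$, with
positive constants independent of $\ell$. An interval of length $\ell$
rescales to a unit interval on which the equation has a bounded
coefficient. Hence
$\int_{s-\ell}^s|Y_+|^2\ge c_3\ell|Y_+(s)|^2$. Since
$W(s)=\int_{-\infty}^s|\operatorname{Im}Q||Y_+|^2$, we get
$\operatorname{Im}U_+=W/|Y_+|^2\ge c_2c_3/\ell$. So $\Phi\to\infty$ as
$\omega_m\to0$, which completes (b).

Finally, for $\lambda=1-i\alpha'$ with $\alpha'>0$, Eq.~(\ref{var}) gives
\[
 \frac{\partial\operatorname{Re}\Lambda}{\partial\alpha'}
 =-\frac{\omega_0^2}{\omega_m^2}\oint f\operatorname{Im}g\,ds>0 .
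\]
The growth rate is continuous at $\alpha'=0$, and by Eq.~(\ref{waves})
the largest $\alpha'$ belongs to $l=1$. This proves (c). $\square$

The self-detuning laws follow at once. By (b) there is exactly one
frequency $\omega_L$ at which $\Phi=2\pi$. Near it, the strobed pattern
turns through the small angle $\Phi-2\pi$ at each strobe, and this angle
has the sign of $-\Delta_L$. On the closed band the crest of
$\operatorname{Re}[ze_1]$ lies at $n_B=N\arg z/2\pi$, so Eq.~(\ref{law})
holds. The period is
\begin{equation}
 T_{SD}=\frac{2\pi T_m}{|\Phi-2\pi|}
 =\frac{2\pi}{\chi_0|\Delta_L|}\,[1+O(\Delta_L)],
 \label{linperiod}
\end{equation}
where
$\chi_0=\pi^{-1}\operatorname{Im}\oint(U_+^{-1}-U_-^{-1})^{-1}ds>0$ is
evaluated at $\omega_L$. Strict monotonicity of $\Phi$ excludes any
locking interval, however deep the modulation. It also makes
$T_{SD}/T_m$ irrational except at countably many $\omega_m$.

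To be observed, the wave must grow and then saturate without losing its
drift. We establish this on the closed band at weak damping. Put
\begin{equation}
\begin{gathered}
 \Gamma=\varepsilon\omega_0,\qquad \alpha(1-2/N)=\varepsilon\chi,\\
 \omega_m=\omega_0+\Gamma d/2,\qquad f=1+\varepsilon h\varphi(s).
\end{gathered}
 \label{scaling}
\end{equation}
Here $\varphi$ is any fixed smooth waveform with zero mean and a nonzero
second harmonic. The scale of $h$ and the origin of time are chosen so
that $\oint\varphi e^{-2is}ds=-2\pi i$. We take $0<\chi<1$, for which the
unmodulated spectrum is stable at small $\varepsilon$. The threshold
turns out to be $h_c=\sqrt{1-\chi^2}$, and we measure the excess over it
by $\rho>0$:
\[
 \mu\equiv\sqrt{\chi^2+h^2}-1=h_c^2\rho^2/2 .
\]
For $y=d/\rho$ with $|y|<1$, let $\sigma(y)$ be the positive root of
\begin{equation}
 (y+7\sigma/2)^2+B\sigma^2=1,\qquad B=(N-2)/8 .
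 \label{ellipse}
\end{equation}

\textbf{Statement 2.} \textit{Fix $N\ge9$, $\chi$ and $\varphi$. For
every sufficiently small $\rho$ there is an $\varepsilon_0>0$ such that
the following holds for $\varepsilon<\varepsilon_0$ and $|y|\le0.9$. The
uniform spectrum is unstable, and the period map of Eq.~(\ref{model}) has
an attracting invariant circle, on which}
\begin{equation}
 \frac{x_n-\langle x\rangle}{2\sqrt{3\varepsilon\rho\sigma}}
 =\operatorname{Re}\big[e^{i\theta}e_1(n)(ae^{is}+be^{-is})\big]+O(\rho)
 \label{state}
\end{equation}
\textit{with $a,b=\sqrt{(1\pm\chi)/2}$. The mean rate of change of
$\theta$ is $\delta+O(\Gamma\rho^{N/2-2})$, where}
\begin{equation}
 \delta=-\tfrac12\Gamma\chi\rho\,[\,y+\sigma(y)+O(\rho)\,]
 \label{drift}
\end{equation}
\textit{is a smooth, strictly decreasing function of $\omega_m$. It
vanishes at one frequency $\omega_L$, where}
\begin{equation}
\begin{split}
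 y&=-\sqrt{8/(N+48)}+O(\rho),\\
 \frac{d\delta}{d\omega_m}&=-\chi\,\frac{N+48}{N+68}+O(\rho).
\end{split}
 \label{coef}
\end{equation}

\textit{Proof.} We first average over the modulation period. Choose
$\langle x\rangle=0$, and let $Px=x-\langle x\rangle$. With products
taken componentwise,
\[
 p-1=x+\tfrac12Px^2+\tfrac16Px^3-\tfrac12x\langle x^2\rangle+O(x^4).
\]
The quadratic term is nonresonant and is removed by writing
\[
 x=(\psi e^{is}+\text{c.c.})-P|\psi|^2
 +\tfrac16(P\psi^2e^{2is}+\text{c.c.})+\dots
\]
The cubic coefficient of $e^{is}$ in $p-1$ is then
\begin{multline*}
 P\big[-\psi P|\psi|^2+\tfrac16\bar\psi P\psi^2+\tfrac12|\psi|^2\psi\big]
 -\langle|\psi|^2\rangle\psi-\tfrac12\langle\psi^2\rangle\bar\psi\\
 =-\tfrac13\big[P(|\psi|^2\psi)+2\langle\psi^2\rangle\bar\psi\big].
\end{multline*}
Put $\psi=\sqrt{3\varepsilon}\,u$ and $\tau=\varepsilon s/2$. Averaging
to second order in $\sqrt\varepsilon$ \cite{GH} gives
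\begin{equation}
\begin{split}
 du/d\tau&=\mathcal Lu+F(u),\\
 \mathcal Lu&=(C-1)u+h\bar u,\\
 F(u)&=-i\big[d\,u+P(|u|^2u)+2\langle u^2\rangle\bar u\big].
\end{split}
 \label{avg}
\end{equation}
Here $C=iA/\varepsilon$, so that $Ce_l=\chi_le_l$ with
$\chi_l=\chi(N-2l)/(N-2)$. The omitted terms are periodic in $s$ and are
$O(\sqrt\varepsilon)$ on bounded sets, together with their derivatives in
$u$.

In the real scalar product
$(u,w)=\operatorname{Re}\langle\bar uw\rangle$, the operator $\mathcal L$
is symmetric and $(u,F(u))=0$. The quantity $E=(u,u)$ therefore obeys
\begin{equation}
 \tfrac12\,dE/d\tau=(u,\mathcal Lu).
 \label{energy}
\end{equation}
Write $u=\sum u_le_l$. On the pair $(u_l,\bar u_{-l})$ the operator
$\mathcal L$ acts as
\[
 \mathcal L_l=\begin{pmatrix}-1+\chi_l&h\\ h&-1-\chi_l\end{pmatrix},
\]
with eigenvalues $-1\pm\sqrt{\chi_l^2+h^2}$. (For even $N$, the single
component $l=N/2$ has eigenvalues $-1\pm h$.) At $h=h_c$ all eigenvalues
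are negative except the eigenvalue $\mu$ of $\mathcal L_1$. Up to
$O(\rho^2)$, its eigenvector is $(a,b)$, and the orthogonal vector
$(-b,a)$ has eigenvalue $-2$. Note that $a^2-b^2=\chi$ and $2ab=h_c$.

By the center manifold theorem \cite{GH}, Eq.~(\ref{avg}) has a locally
attracting two-dimensional invariant manifold. It can be chosen with any
finite smoothness in the variables and parameters, and with the
symmetries of the equation. On it $u=u_c+w$, where $u_c$ is the critical
component, $u_c\approx Zae_1+\bar Zbe_{-1}$, and $w$ is orthogonal to the
critical plane. Let $S=|Z|^2=O(\rho)$ and $d=O(\rho)$. To leading order,
the nonzero components of $F(u_c)$ are
\begin{align*}
 F_1&=-i[d+(a^2+6b^2)S]\,aZ, & F_3&=-ia^2bZ^3,\\
 \bar F_{-1}&=i[d+(b^2+6a^2)S]\,bZ, & \bar F_{-3}&=iab^2Z^3 .
\end{align*}
The projection of $(F_1,\bar F_{-1})$ on $(a,b)$ is $-i\chi(d+S)Z$. So
$\theta=\arg Z$ obeys
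\begin{equation}
 d\theta/d\tau=-\chi(d+S)+O(\rho^2).
 \label{phase}
\end{equation}

The rest of $F(u_c)$, denoted by $F_\perp$, determines
$w=-\mathcal L^{-1}F_\perp+O(\rho^{5/2})$. Hence $E=S+O(\rho^3)$, and
Eq.~(\ref{energy}) becomes
\[
 \tfrac12\,dE/d\tau=\mu S+(F_\perp,\mathcal L^{-1}F_\perp)+O(\rho^4).
\]
There are two contributions to $F_\perp$. The component along $(-b,a)$ is
$ih_c(d+7S/2)Z$, and it contributes $-\frac12h_c^2(d+7S/2)^2S$. The third
spatial harmonic is $-\frac i2h_cZ^3(a,-b)$. At threshold
$\mathcal L_3^{-1}=-(\mathcal L_3+2)/(\chi^2-\chi_3^2)$, so this harmonic
contributes
\[
 -\frac{h_c^2S^3}{4}\,\frac{1+\chi\chi_3-h_c^2}{\chi^2-\chi_3^2}
 =-\frac{h_c^2S^3}{4}\,\frac{\chi}{\chi-\chi_3}
 =-\frac{h_c^2}{2}BS^3 .
\]
Writing $E=\rho\xi$, we arrive at
\begin{equation}
\begin{split}
 d\xi/d\tau&=h_c^2\rho^2\xi\,[1-(y+7\xi/2)^2-B\xi^2+O(\rho)],\\
 d\theta/d\tau&=-\chi\rho\,[\,y+\xi+O(\rho)\,].
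\end{split}
 \label{normal}
\end{equation}
For $|y|\le0.9$ the first bracket is positive at $\xi=0$, so the uniform
spectrum is unstable. At leading order the bracket vanishes at
$\xi=\sigma(y)$, with derivative $-2V$, where
\[
 V=\sqrt{49/4+B(1-y^2)}\ge7/2 .
\]

It remains to control the dependence of the remainders on $\theta$.
Equation~(\ref{avg}) is invariant under $n\to n+1$ and $u\to-u$. These
operations generate the rotations of $Z$ by multiples of $2\pi/N'$, where
$N'$ is the least common multiple of 2 and $N$. The lowest term that
breaks continuous rotation symmetry is therefore $\bar Z^{N'-1}$. So both
rates in Eq.~(\ref{normal}) depend on $\theta$ only at order $\rho^k$,
with $k=N'/2-1\ge4$.

Without these terms the system has a stable radius
$\xi_0=\sigma(y)+O(\rho)$ and a uniform rotation, which defines $\delta$
in Eq.~(\ref{drift}). The remainders are smooth in $y$. Now set
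$\xi=\xi_0+\rho^{3/2}\nu$ and use the time $\rho^2\tau$. The complete
system becomes a $C^1$ perturbation, of size $O(\rho^{1/2})$, of a uniform
rotation in $\theta$ combined with a linear contraction in $\nu$.

An invariant circle whose normal contraction dominates its tangential
rates persists under small $C^1$ perturbations, including the periodic
remainders left by averaging \cite{Persist}. Hence Eq.~(\ref{normal}) has
an attracting circle. On it a contraction of order $\rho^2$ balances a
forcing of order $\rho^k$, so $\xi-\xi_0=O(\rho^{k-2})$. The rotation
rate in $\tau$ thus changes by $O(\rho^{k-1})$, and $k-1\ge N/2-2$. At
fixed $\rho$, the same theorem carries the circle over to
Eq.~(\ref{model}) for small $\varepsilon$. The additional errors vanish
with $\varepsilon$, uniformly in $y$, and $\varepsilon_0$ is chosen so
that they lie within the stated bounds. Substituting $u_c$ into $x$ gives
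Eq.~(\ref{state}).

Finally, differentiation of Eq.~(\ref{ellipse}) gives
\[
 1+\frac{d\sigma}{dy}=1-\frac{y+7\sigma/2}{V}\ge\frac57 ,
\]
so $\delta$ is strictly decreasing. At $y=-\sigma$, Eq.~(\ref{ellipse})
gives $\sigma^2=8/(N+48)$, which lies in the range considered. There
$V=(35/4+B)\sigma$ and $(y+7\sigma/2)/V=20/(N+68)$. This proves
Eq.~(\ref{coef}). $\square$

Since $a>b$, the factor $ae^{is}+be^{-is}$ never vanishes. At any strobe
phase, the leading term of Eq.~(\ref{state}) is therefore a single crest,
which moves with $\theta$. Neighboring modes perform the same slow
oscillation with a phase lag $2\pi/N$. Outside a window of width
$O(\Gamma\rho^{N/2-2})$ around $\omega_L$, the drift obeys
Eq.~(\ref{law}). Close to the resonance but outside this window, its
period is, to leading order,
\begin{equation}
 T_{SD}=\frac{N+68}{N+48}\,\frac{2\pi}{\chi|\Delta_L|},\qquad
 \chi=\frac{\alpha\omega_0}{\Gamma}\Big(1-\frac2N\Big).
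 \label{period}
\end{equation}
The window shrinks as a high power of $\rho$ when the modes are many, so
the model allows very long periods without locking.

The comparison with experiment can only be approximate, because the
measured modulation was deep and the spectral contrast was large. The one
precisely quoted point in Ref.~\cite{Source} is $T_{SD}\approx14$~s at
$|\Delta_L|/2\pi=0.23$~Hz. For $N=23$, Eq.~(\ref{period}) then gives
$\chi\approx0.4$, inside the required range $0<\chi<1$. With
$\Gamma\approx10$~s$^{-1}$ \cite{T1} and $\omega_0\approx\omega_L$, we
find $\varepsilon\approx0.16$ and $\alpha\approx0.07$. The threshold
amplitude of the second harmonic of $J_\Sigma$ is
$2\varepsilon h_c\approx0.3$ of the mean. The corresponding relaxation
frequency, $\sqrt{2N}\,\omega_0/2\pi\approx66$~Hz, lies in the reported
range of 20--300~Hz.

With this value of $\chi$, the period exceeds 100~s for detunings below
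0.03~Hz, against the reported 0.05~Hz. At a detuning of 1~Hz the formula
gives about 3~s, whereas a few tenths of a second were reported. That
detuning exceeds $\Gamma/2$ and lies outside the range of Statement~2,
and the theory does not account for this value.

It should be stressed that nonreciprocity in the actual phaser is a
hypothesis, and that the sign of $\alpha$ is taken from the observed
direction. The round-trip loss is about 0.35 \cite{TP2004}, so
Eq.~(\ref{kernel}) would require $\beta\gtrsim0.8$. This implies a
markedly asymmetric line or an additional source of dispersion, with a
sign that survives reversal of the magnetic field detuning. The
electron-nuclear reservoir invoked in Ref.~\cite{Source} is a possible
origin, but $\beta$ has not been calculated here. Statement~2 also
assumes equal gains, a closed band and small contrast. It does not yield
the narrowing from 23 to 7 modes or the refractory pause at the band
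edge, nor the resonances at high harmonics of $\omega_L$ reported in
Ref.~\cite{TP2004}.

The mechanism can be tested without knowing $\alpha$. In both statements
the crest actually crosses the band about once per modulation period, and
the slow motion is its slip relative to the strobe. Delaying the strobe
gradually through one period $T_m$ at $\Delta_L=0$ should therefore carry
the cluster once across the band. Moreover, the product
$T_{SD}|\Delta_L|$ should approach the same constant from both sides of
the resonance. Near threshold, the resonance should disappear if the
second harmonic is removed from the modulation of $J_\Sigma$.

In conclusion, a balance model with nonreciprocal hole burning gives the
sequential firing of modes, the direction rule and the diverging,
incommensurable period of phaser self-detuning. For small disturbances
these properties hold exactly at any modulation waveform, and the
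divergence has exponent one. Near threshold the drifting state is a
nonlinear attractor on both sides of the resonance, with the period given
by Eq.~(\ref{period}).

\end{document}
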